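\documentclass[10pt]{amsart}
\usepackage[margin=1in,letterpaper,portrait]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\qbin[3]{\left[\begin{matrix} #1 \\ #2 \end{matrix} \right]_{#3}}
\newcommand\Hilb{\operatorname{Hilb}}
\newcommand\spanof{\operatorname{span}}
\newcommand\mm{\mathfrak{m}}
\newcommand\FF{\mathbb{F}}
\newcommand\DD{\mathcal{D}}
\newcommand\OO{\mathcal{O}}

\begin{document}

\title{Invariants mod Frobenius powers via sums over flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{finite general linear group, parabolic subgroup, Frobenius power, cofixed space, Dickson invariants, transfer}

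\begin{abstract}
A short proof is given of two Hilbert series formulas that Lewis, Reiner and Stanton proved in two variables and conjectured in general. They describe the invariants mod Frobenius powers and the cofixed spaces of polynomials for parabolic subgroups of $GL_n(\FF_q)$. The proof works for every parabolic subgroup and any number of variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$, and let $G:=GL_n(\FF_q)$ act on $S:=\FF_q[x_1,\ldots,x_n]$ by $g(x_j)=\sum_i g_{ij}x_i$. The invariants of this action were found by Dickson \cite{Dickson}.

\begin{theorem*}
The product of $z-u$ over all linear forms $u$ in $S$ has the shape
\begin{equation}\label{Dickson-expansion}
\prod_u (z-u)=z^{q^n}+\sum_{j=0}^{n-1}D_{n,j}\,z^{q^j},\qquad \deg D_{n,j}=q^n-q^j,
\end{equation}
and $S^G$ is a polynomial algebra on $D_{n,0},\ldots,D_{n,n-1}$.
\end{theorem*}

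Lewis, Reiner and Stanton \cite{LRS} studied two relatives of $S^G$. One is the space of invariants $Q^G$ in
\[
Q:=S/\mm^{[q^m]},\qquad \mm^{[q^m]}:=(x_1^{q^m},\ldots,x_n^{q^m}).
\]
The other is the \emph{cofixed space} $S_G$. Here, for a representation $U$ of a group $\Gamma$, one writes $U_\Gamma$ for the quotient of $U$ by the span of all $g(u)-u$. They conjectured the following formulas and proved them for $n\le2$.

\begin{theorem}\label{G-theorem}
For all $m,n\ge0$,
\[
\Hilb(Q^G,t)=\sum_{k=0}^{\min(n,m)}t^{(n-k)(q^m-q^k)}\prod_{j=0}^{k-1}\frac{1-t^{q^m-q^j}}{1-t^{q^k-q^j}},
\qquad
\Hilb(S_G,t)=\sum_{k=0}^{n}\frac{t^{n(q^k-1)}}{\prod_{j=0}^{k-1}(1-t^{q^k-q^j})}.
\]
\end{theorem}

\begin{example}
For $n=2$ the second formula reads
\[
\Hilb(S_G,t)=1+\frac{t^{2(q-1)}}{1-t^{q-1}}+\frac{t^{2(q^2-1)}}{(1-t^{q^2-1})(1-t^{q^2-q})}.
\]
In our proof the three summands come from three maps on $S_G$. They send $f$ to $f(0,0)$, to
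\[
w^{-2(q-1)}\sum_{a,b\in\FF_q}f(aw,bw),
\]
and to a similarly normalized sum of $f(u,v)$ over all pairs of linear forms $u,v$ in two variables.
\end{example}

\subsection{The parabolic generalization}

Let $\beta=(\beta_1,\ldots,\beta_\ell)$ be a weak composition with partial sums $B_i:=\beta_1+\cdots+\beta_i$, where $B_0:=0$, and put $k=|\beta|:=B_\ell$. The \emph{parabolic subgroup} $P_\beta\subset GL_k(\FF_q)$ is the stabilizer of the flag of spaces $H_i:=\spanof_{\FF_q}\{w_1,\ldots,w_{B_i}\}$ inside $\FF_q[w_1,\ldots,w_k]$. Put
\[
\DD_\beta:=\FF_q[w_1,\ldots,w_k]^{P_\beta}.
\]
By the extension of Dickson's theorem due to Mui \cite{Mui}, Kuhn and Mitchell \cite{KuhnMitchell}, and Hewett \cite{Hewett}, $\DD_\beta$ is a polynomial algebra on $k$ homogeneous generators, and
\begin{equation}\label{parabolic-series}
\Hilb(\DD_\beta,t)=\prod_{i=1}^{\ell}\prod_{j=0}^{\beta_i-1}\frac1{1-t^{q^{B_i}-q^{B_{i-1}+j}}}.
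\end{equation}
For $k\le m$, the \emph{$(q,t)$-multinomial} of Reiner and Stanton \cite{ReinerStanton} is
\begin{equation}\label{multinomial}
\qbin{m}{\beta,m-|\beta|}{q,t}:=\Hilb(\DD_\beta,t)\prod_{j=0}^{k-1}(1-t^{q^m-q^j}).
\end{equation}

Fix a composition $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ of $n$ with partial sums $A_i$, and let $P:=P_\alpha\subset G$ be the stabilizer of the flag of spaces $\spanof_{\FF_q}\{x_1,\ldots,x_{A_i}\}$. The indices $j$ with $A_{i-1}<j\le A_i$ form the $i$th \emph{block}. Write $\beta\le\alpha$ if $0\le\beta_i\le\alpha_i$ for all $i$, and set
\[
d_\beta:=\sum_{i=1}^\ell\alpha_i(q^{B_i}-1).
\]
The two parabolic conjectures of \cite[\S1.1]{LRS} form our main result. Its case $\alpha=(n)$ is Theorem~\ref{G-theorem}.

\begin{theorem}\label{main-theorem}
For every $m\ge0$ and every composition $\alpha$ of $n$,
\begin{align}
\Hilb(Q^{P},t)&=\sum_{\substack{\beta\le\alpha\\|\beta|\le m}}t^{\sum_i(\alpha_i-\beta_i)(q^m-q^{B_i})}\qbin{m}{\beta,m-|\beta|}{q,t},\label{main-fixed}\\
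\Hilb(S_{P},t)&=\sum_{\beta\le\alpha}t^{d_\beta}\Hilb(\DD_\beta,t).\label{main-cofixed}
\end{align}
\end{theorem}

The main theorem proved in \cite{LRS} is the case $n=2$, together with a description of $S_P$ as an $S^P$-module in that case. The proof there computes $S_P$ by hand, and passes to $Q^P$ through a power series congruence that determines all coefficients only for $n\le2$. The case $m\le1$ is also in \cite{LRS}. Goyal \cite{Goyal} obtained further cases, and Drescher and Shepler \cite{DrescherShepler} proved a variant for groups fixing a hyperplane.

The closest work is that of Ha, Hai and Nghia, who proved Theorem~\ref{main-theorem} for the Borel subgroup \cite{HHN1} and for $n\le3$ \cite{HHN2}. They construct bases of $Q^P$ by iterating a determinantal operator, whose values must be shown to be polynomial and invariant. A conditional result for $n=4$ appears in \cite{Phuc}. The thesis \cite[\S2.1]{Hoang} also lists the case $\alpha=(n)$ as verified, through a reference that we have not been able to consult. We know of no earlier proof of the general statement.

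The proof below constructs no elements of $Q^P$, and uses no result of the papers just discussed. It relies on the classical theorems quoted above and on standard commutative algebra. Ideas taken from earlier work are credited where they appear.

\subsection{Structure of the paper}

Section~\ref{dimension-section} finds the total dimension of $Q^P$ by counting orbits.

Section~\ref{sum-section} sums a polynomial over the vectors lying in a flag. This maps $S_P$ onto a graded space whose Hilbert series is the right side of \eqref{main-cofixed}.

Section~\ref{proof-section} reduces this map mod $\mm^{[q^m]}$ and compares dimensions, proving Theorem~\ref{main-theorem}.

Section~\ref{remarks-section} contains some remarks, and Appendix~\ref{bivariate-section} recovers the module structures for $n=2$.

\section{The total dimension of $Q^P$}\label{dimension-section}

Let $W$ be an $m$-dimensional $\FF_q$-vector space. The group $G$ acts on row vectors $v\in W^n$ by $v\mapsto vg$. When $W$ lies in a commutative $\FF_q$-algebra, $(gf)(v)=f(vg)$ for all $f$ in $S$. The \emph{flag of $v$} is the chain of spaces $V_i:=\spanof_{\FF_q}\{v_1,\ldots,v_{A_i}\}$. A flag $0=V_0\subset V_1\subset\cdots\subset V_\ell\subset W$ has \emph{type} $\beta$ if $\dim V_i=B_i$ for all $i$.

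\begin{lemma}[{cf.\ \cite[\S6.2]{LRS}}]\label{orbit-lemma}
Taking flags gives a bijection from the $P$-orbits on $W^n$ to the flags in $W$ of types $\beta\le\alpha$. The number of flags of type $\beta$, for $|\beta|\le m$, is the value of \eqref{multinomial} at $t=1$.
\end{lemma}

\begin{proof}
The flag of $v$ is constant on orbits and has some type $\beta\le\alpha$. Conversely, given a flag of such a type, choose $u_1,\ldots,u_{|\beta|}$ whose first $B_i$ members form a basis of $V_i$ for each $i$. The vector whose $i$th block is $(u_{B_{i-1}+1},\ldots,u_{B_i},0,\ldots,0)$ has this flag. Any other $v$ with this flag can be moved to it, one block at a time. Indeed, an element of $GL_{\alpha_i}(\FF_q)$ corrects the $i$th block modulo $V_{i-1}$, and one then subtracts combinations of the earlier entries.

There are $\prod_{j<|\beta|}(q^m-q^j)$ independent tuples $(u_1,\ldots,u_{|\beta|})$, and each flag of type $\beta$ comes from $\prod_i\prod_{j<\beta_i}(q^{B_i}-q^{B_{i-1}+j})$ of them. The ratio is the value of \eqref{multinomial} at $t=1$.
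\end{proof}

Let $B:=P_{(1,\ldots,1)}$ be the Borel subgroup of $G$. The next proof examines the lowest power of $x_1$ in an invariant, an idea taken from \cite[\S5]{HHN1}.

\begin{lemma}\label{Borel-lemma}
The dimension of $Q^B$ is at most the number of $B$-orbits on $W^n$.
\end{lemma}

\begin{proof}
Write $Q(m,n)$ for $Q$, and call the two numbers $\delta(m,n)$ and $N(m,n)$. Both equal $1$ if $m=0$ or $n=0$, so let $m,n\ge1$. The first member of a flag in Lemma~\ref{orbit-lemma} is either zero or a line, which may be factored out. Hence
\[
N(m,n)=N(m,n-1)+\frac{q^m-1}{q-1}\,N(m-1,n-1).
\]
By induction it suffices to prove the same relation for $\delta$, with $\le$ in place of equality.

Write $f\in Q^B$ as $\sum_{a<q^m}x_1^af_a(x_2,\ldots,x_n)$, with all exponents less than $q^m$. Invariance under scaling $x_1$ forces $f_a=0$ unless $q-1$ divides $a$. Each $f_a$ is invariant in $Q(m,n-1)$ under the Borel subgroup $\bar B$ acting on $x_2,\ldots,x_n$. Let $L_a$ be the space of coefficients $f_a$ of those $f\in Q^B$ with $f_0=\cdots=f_{a-1}=0$. Then $\delta(m,n)=\sum_a\dim L_a$, and the term $a=q^m-1$ is at most $\delta(m,n-1)$.

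There remain the $(q^m-1)/(q-1)$ multiples $a$ of $q-1$ with $0\le a\le q^m-q$. If $f_0=\cdots=f_{a-1}=0$, then
\[
f\equiv x_1^af_a+x_1^{a+q-1}f_{a+q-1}\pmod{x_1^{a+q}}.
\]
For $j\ge2$, the substitution $x_j\mapsto x_j+x_1$ fixes $f$, and fixes the second term modulo $x_1^{a+q}$. Since $a+q\le q^m$, it therefore fixes the polynomial $f_a$ modulo $x_1^q$. So each exponent $b$ of $x_j$ occurring in $f_a$ has $\binom bi\equiv0\pmod p$ for $0<i<q$. If $b=p^sb'$ with $p\nmid b'$, then $\binom b{p^s}\equiv b'\not\equiv 0$, and hence $q$ divides $b$.

Thus $L_a$ lies in the subalgebra generated by $x_2^q,\ldots,x_n^q$. The map $x_j\mapsto x_j^q$ identifies $Q(m-1,n-1)$ with this subalgebra, $\bar B$-equivariantly. Therefore $\dim L_a\le\delta(m-1,n-1)$.
\end{proof}

To pass from $B$ to $P$ we compare $Q$ with a ring of functions, using a filtration from Kuhn \cite{Kuhn} and \cite[\S6.1]{LRS}. That it bounds $\dim Q^P$ from below was noted in \cite[\S3]{HHN2}. The new point is that equality for $B$ forces equality for $P$.

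\begin{proposition}\label{dimension-prop}
The dimension of $Q^P$ equals the number of $P$-orbits on $W^n$.
\end{proposition}

\begin{proof}
The case $m=0$ is trivial. Otherwise take $W=K:=\FF_{q^m}$, and let
\[
R:=K[x_1,\ldots,x_n]/(x_1^{q^m}-x_1,\ldots,x_n^{q^m}-x_n)
\]
be the ring of all functions $K^n\to K$. Let $F_d\subset R$ be the image of the polynomials of degree at most $d$. Replacing $x_j^{q^m}$ by $x_j$ lowers degrees, so $F_d$ has as a basis the monomials of degree at most $d$ with all exponents less than $q^m$. Consequently $F_d/F_{d-1}\cong K\otimes Q_d$ as $G$-modules. For each subgroup $\Gamma\subset G$ this gives exact sequences
\[
0\longrightarrow F_{d-1}^\Gamma\longrightarrow F_d^\Gamma\xrightarrow{\ \pi_d^\Gamma\ }K\otimes Q_d^\Gamma.
\]
Now $\dim_KR^\Gamma$ is the number of $\Gamma$-orbits on $K^n$. Summing over $d$ shows that this number is at most $\dim Q^\Gamma$, with equality exactly when every $\pi_d^\Gamma$ is onto.

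By Lemma~\ref{Borel-lemma}, every $\pi_d^B$ is onto. Given $f\in K\otimes Q_d^P$, choose a preimage $\tilde f\in F_d^B$. The index $[P:B]$ is prime to $p$, since $B$ contains a Sylow $p$-subgroup of $G$. Hence
\[
\frac1{[P:B]}\sum_{gB\in P/B}g(\tilde f)
\]
is an element of $F_d^P$ that maps to $f$. So every $\pi_d^P$ is onto.
\end{proof}

The last ingredient of this section is the standard duality in $Q$, whose top degree is $n(q^m-1)$.

\begin{lemma}[{cf.\ \cite[\S3]{LRS}}]\label{duality-lemma}
One has $\Hilb(Q^P,t)=t^{n(q^m-1)}\Hilb(Q_P,t^{-1})$.
\end{lemma}

\begin{proof}
The top component of $Q$ is spanned by $(x_1\cdots x_n)^{q^m-1}$, and $G$ acts on it through a character $G\to\FF_q^\times$. This character is trivial on diagonal matrices, and on transvections because they have order $p$. So it is trivial. Multiplication into the top component is a perfect pairing, as one sees on monomials. Hence $Q_{n(q^m-1)-d}$ is the $G$-module dual to $Q_d$. A functional on $Q_d$ is $P$-fixed exactly when it factors through $(Q_d)_P$.
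\end{proof}

\section{Sums over flags}\label{sum-section}

\subsection{The map}

We start with a classical consequence of Lagrange interpolation.

\begin{lemma}\label{Lagrange-lemma}
Let $H$ be a finite $\FF_q$-subspace of an $\FF_q$-algebra $\Lambda$ that is an integral domain, and let $c_H$ be the product of the nonzero elements of $H$. For $\varphi\in\Lambda[z]$, the quotient
\[
I_H(\varphi):=c_H^{-1}\sum_{u\in H}\varphi(u)
\]
lies in $\Lambda$. It is $0$ if $\deg\varphi<|H|-1$, and it is $1$ if $\varphi$ is monic of degree $|H|-1$.
\end{lemma}

\begin{proof}
Let $\rho\in\Lambda[z]$ be the remainder of $\varphi$ on division by $\prod_{u\in H}(z-u)$. Then
\[
\rho(z)=\sum_{u\in H}\varphi(u)\prod_{u'\in H\setminus\{u\}}\frac{z-u'}{u-u'}.
\]
Each product has denominator $c_H$, so $I_H(\varphi)$ is the coefficient of $z^{|H|-1}$ in $\rho$.
\end{proof}

\begin{definition}
For $\beta\le\alpha$, let $H_1\subset\cdots\subset H_\ell$ be the flag in $\FF_q[w_1,\ldots,w_{|\beta|}]$ that defines $P_\beta$. For $f\in S$ put
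\[
Z_\beta:=H_1^{\alpha_1}\times\cdots\times H_\ell^{\alpha_\ell},\qquad
T_\beta(f):=\prod_{i=1}^\ell c_{H_i}^{-\alpha_i}\sum_{v\in Z_\beta}f(v).
\]
\end{definition}

Thus $T_\beta$ applies $I_{H_i}$ to each variable of the $i$th block, so $T_\beta(f)$ is a polynomial by Lemma~\ref{Lagrange-lemma}. It lies in $\DD_\beta$, since $P_\beta$ permutes the elements of each $H_i$. The map $T_\beta$ lowers degrees by $d_\beta$. It factors through $S_P$, since $v\mapsto vg$ permutes $Z_\beta$ for $g\in P$. We therefore have a degree-preserving linear map
\[
T=(T_\beta):S_P\longrightarrow\bigoplus_{\beta\le\alpha}\DD_\beta(-d_\beta),
\]
where $(-d)$ raises all degrees by $d$.

\begin{proposition}\label{onto-prop}
The map $T$ is surjective.
\end{proposition}

\begin{proof}
Fix $\beta\le\alpha$ and put $k=|\beta|$. Call the first $\beta_i$ variables of the $i$th block \emph{pivots}, and list all the pivots in order as $y_1,\ldots,y_k$. For $j$ in the $i$th block, define
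\[
\varphi_j:=\begin{cases}
x_j^{\,q^{B_i}-1}&\text{if $x_j$ is not a pivot},\\[4pt]
x_j^{\,q^{B_i}-1-q^{s-1}}\displaystyle\prod_{u\in\spanof_{\FF_q}\{y_1,\ldots,y_{s-1}\}}(x_j-u)&\text{if }x_j=y_s.
\end{cases}
\]
The exponent in the second line is nonnegative because $s\le B_i$. In both cases $\varphi_j$ involves only $x_1,\ldots,x_j$, and is monic of degree $|H_i|-1$ in $x_j$. Put $J_\beta:=\varphi_1\cdots\varphi_n$. Applying Lemma~\ref{Lagrange-lemma} to $x_n,x_{n-1},\ldots,x_1$ in turn gives $T_\beta(J_\beta)=1$.

Now take $h\in\DD_\beta$ and put $f:=h(y_1,\ldots,y_k)J_\beta$. Let $\beta'\le\alpha$ have partial sums $B_i'$, and suppose that $v\in Z_{\beta'}$ has $J_\beta(v)\ne0$. Then the pivot entries of $v$ are linearly independent over $\FF_q$. The first $B_i$ of them lie in a space of dimension $B_i'$, so
\[
T_{\beta'}(f)=0\quad\text{unless $B_i'\ge B_i$ for all $i$}.
\]
If $\beta'=\beta$, then the first $B_i$ pivot entries of $v$ form a basis of $H_i$ for each $i$. The pivot entries are then the images of $w_1,\ldots,w_k$ under an element of $P_\beta$, so $f(v)=h\,J_\beta(v)$. Therefore
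\[
T_\beta(f)=h\,T_\beta(J_\beta)=h.
\]
Downward induction on $B_1+\cdots+B_\ell$ now shows that the image of $T$ contains each summand $\DD_\beta(-d_\beta)$.
\end{proof}

\subsection{Reduction mod Frobenius powers}

\begin{lemma}\label{reduction-lemma}
Let $\beta\le\alpha$ with $|\beta|\le m$. There is a homogeneous ideal $\mathfrak r_\beta\subset\DD_\beta$ such that
\[
T_\beta(\mm^{[q^m]})\subset\mathfrak r_\beta
\qquad\text{and}\qquad
\Hilb(\DD_\beta/\mathfrak r_\beta,t)=\qbin{m}{\beta,m-|\beta|}{q,t}.
\]
\end{lemma}

\begin{proof}
Put $k=|\beta|$ and $\Lambda=\FF_q[w_1,\ldots,w_k]$. There are homogeneous $GL_k(\FF_q)$-invariants $r_0,\ldots,r_{k-1}$ in $\Lambda$, with $\deg r_j=q^m-q^j$, such that
\begin{equation}\label{remainder}
u^{q^m}=\sum_{j=0}^{k-1}r_ju^{q^j}\qquad\text{for all }u\in H_\ell.
\end{equation}
For $m=k$ this is \eqref{Dickson-expansion}, with $r_j=-D_{k,j}$. To pass from $m$ to $m+1$, raise \eqref{remainder} to the $q$th power and eliminate $u^{q^k}$ by the case $m=k$. Let $\mathfrak r_\beta$ be the ideal of $\DD_\beta$ generated by the $r_j$.

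Every entry of every $v\in Z_\beta$ lies in $H_\ell$. So for each variable $x_s$ and each $f\in S$,
\[
T_\beta(x_s^{q^m}f)=\sum_{j=0}^{k-1}r_j\,T_\beta(x_s^{q^j}f)\in\mathfrak r_\beta.
\]

By \eqref{remainder}, the ideal of $\Lambda$ generated by the $r_j$ contains $w_1^{q^m},\ldots,w_k^{q^m}$. Hence $\Lambda$ is a finitely generated module over $\FF_q[r_0,\ldots,r_{k-1}]$, and so is its submodule $\DD_\beta$. The $r_j$ thus form a homogeneous system of parameters in the polynomial algebra $\DD_\beta$, and therefore a regular sequence. Dividing by them multiplies the Hilbert series by $\prod_j(1-t^{q^m-q^j})$, giving \eqref{multinomial}.
\end{proof}

\begin{remark}
For $\alpha=(2)$, setting $w_1=1$ in $T_{(1)}$ gives the functional $\mu$ of \cite[Appendix B]{LRS}. The products in $\varphi_j$ are Mui's invariants \cite{Mui}. The choice of $J_\beta$ was prompted by Shank and Wehlau's description of the image of the transfer \cite{ShankWehlau}. The rings $\DD_\beta/\mathfrak r_\beta$ were suggested by an analogy with Strickland's schemes of finite subgroups of a formal group \cite{Strickland}.
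\end{remark}

\section{Proof of Theorem~\ref{main-theorem}}\label{proof-section}

\begin{theorem}\label{iso-theorem}
The map $T$ is an isomorphism, and for every $m\ge0$ it induces an isomorphism of graded vector spaces
\[
\overline T:Q_P\longrightarrow\bigoplus_{\substack{\beta\le\alpha\\|\beta|\le m}}(\DD_\beta/\mathfrak r_\beta)(-d_\beta).
\]
\end{theorem}

\begin{proof}
The space $Q_P$ is the quotient of $S_P$ by the image of $\mm^{[q^m]}$. So $\overline T$ is well defined by Lemma~\ref{reduction-lemma}, and it is onto by Proposition~\ref{onto-prop}. By Lemmas~\ref{reduction-lemma} and~\ref{orbit-lemma}, the dimension of its target is the number of $P$-orbits on $W^n$. By Lemma~\ref{duality-lemma} and Proposition~\ref{dimension-prop}, so is the dimension of its source. Hence $\overline T$ is bijective.

Given a degree $d$, choose $m$ with $q^m>d$. Then $(S_P)_d=(Q_P)_d$, so the injectivity of $\overline T$ implies that of $T$ in degree $d$. Thus $T$ is bijective as well.
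\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
The isomorphism $T$ gives \eqref{main-cofixed}. The isomorphism $\overline T$ and Lemma~\ref{duality-lemma} give
\[
\Hilb(Q^P,t)=\sum_{\substack{\beta\le\alpha\\|\beta|\le m}}t^{n(q^m-1)-d_\beta}\qbin{m}{\beta,m-|\beta|}{q,t^{-1}}.
\]
Here $n(q^m-1)-d_\beta=\sum_i\alpha_i(q^m-q^{B_i})$. The multinomial \eqref{multinomial} has $|\beta|$ factors of the form $1-t^a$ in its numerator and $|\beta|$ in its denominator. The exponents in the numerator, minus those in the denominator, add up to $\sum_i\beta_i(q^m-q^{B_i})$. Replacing $t$ by $t^{-1}$ therefore multiplies it by $t^{-\sum_i\beta_i(q^m-q^{B_i})}$, and \eqref{main-fixed} follows.
\end{proof}

\section{Further questions and remarks}\label{remarks-section}

\subsection{A basis for the cofixed space}
Let $\beta$ run over the weak compositions $\beta\le\alpha$, and let $h$ run over a homogeneous basis of $\DD_\beta$. By Theorem~\ref{iso-theorem} and the triangularity in the proof of Proposition~\ref{onto-prop}, the polynomials $h(y_1,\ldots,y_{|\beta|})J_\beta$ give a basis of $S_P$.

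\subsection{Invariants and associated graded rings}
The surjectivity of the maps $\pi_d^P$ says that taking $P$-invariants of $R$ commutes with passing to the associated graded ring. For $P=G$, this is the conjectural consequence attributed to Kuhn in \cite[\S6.1]{LRS}. It needs only Section~\ref{dimension-section}.

\subsection{Finer structure}
Theorem~\ref{iso-theorem} concerns graded vector spaces. We do not claim that the invariants proposed in \cite[\S8]{HHN1} form a basis of $Q^P$. Nor do we answer, for $n\ge3$, the question in \cite[\S5.3]{LRS} on the structure of $S_G$ as an $S^G$-module.

\appendix

\section{Module structure in two variables}\label{bivariate-section}

For $n=2$, the Hilbert series of $S_P$ is obtained in \cite[Appendix B]{LRS} from two theorems on its $S^P$-module structure. We deduce both from Theorem~\ref{iso-theorem}.

Write $S=\FF_q[x,y]$, $X=x^{q-1}$ and $Y=y^{q-1}$. By \cite{Dickson,Mui} one has $S^P=\FF_q[\theta,D_{2,1}]$, with $\theta$ as in this table:
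\[
\begin{array}{c|c|c|l}
P&\theta&f_*&E\\\hline
G&D_{2,0}&X^qY&\{1\}\cup\{X^{j-1}Y:2\le j\le q-1\}\\
B&X&Y&\{1\}\cup\{Y^j-X^{j-1}Y:2\le j\le q-1\}
\end{array}
\]

\begin{theorem}
For $P=G$ or $B$, one has $S_P=S^Pf_*\oplus\bigoplus_{f\in E}S^Pf$. The first summand is free of rank one, and each of the others is isomorphic to $S^P/(\theta)$.
\end{theorem}

\begin{proof}
Let $\OO_\beta\subset Z_\beta$ be the $P$-orbit whose flag is $(H_i)$, and put $\sigma_\beta(f):=\sum_{v\in\OO_\beta}f(v)$. This map factors through $S_P$. An invariant $h\in S^P$ takes a single value $h(\OO_\beta)$ on the orbit, so $\sigma_\beta(hf)=h(\OO_\beta)\sigma_\beta(f)$. By Lemma~\ref{orbit-lemma}, each $Z_\beta$ is a disjoint union of copies of orbits $\OO_{\beta'}$, obtained by linear substitutions in the $w_s$. Since $T$ is injective, an element of $S_P$ killed by every $\sigma_\beta$ is zero.

Put $w=w_1$ and $H=\spanof_{\FF_q}\{w_1,w_2\}$. The orbits with $|\beta|=1$ consist of the vectors $(aw,bw)$ with $a,b\in\FF_q$, subject to $(a,b)\neq(0,0)$ for $\OO_1$, to $a=0\ne b$ for $\OO_{01}$, and to $a\ne0$ for $\OO_{10}$. Sums over them are immediate.

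To find $\sigma_\alpha$, first note that $\sigma_\alpha(1)=|P|=0$ in $\FF_q$. Next let $f$ be homogeneous of degree $e$, a positive multiple of $q-1$ with $e\le q^2-1$. Then $e<d_\alpha$, so the sum of $f$ over $Z_\alpha$ vanishes. Choose a generator $u_L$ for each line $L\subset H$, and put
\[
s_e:=\sum_{u\in H}u^e=-\sum_Lu_L^e.
\]
By Lemma~\ref{Lagrange-lemma}, $s_e=0$ for $e<q^2-1$, while $s_{q^2-1}=c_H$. Splitting $Z_\alpha$ into orbits gives
\[
\sigma_2(f)=c\,s_e\ \text{ if }\sigma_1(f)=cw^e,
\qquad
\sigma_{11}(f)=c\,s_e-\sigma_{10}(f)\ \text{ if }\sigma_{01}(f)=cw^e.
\]
We obtain these values, where $2\le j\le q-1$:
\[
\begin{array}{c|ccc}
G&\sigma_0&\sigma_1&\sigma_2\\\hline
1&1&-1&0\\
X^{j-1}Y&0&w^{j(q-1)}&0\\
X^qY&0&w^{q^2-1}&c_H
\end{array}
\qquad
\begin{array}{c|cccc}
B&\sigma_{00}&\sigma_{01}&\sigma_{10}&\sigma_{11}\\\hline
1&1&-1&0&0\\
Y^j-X^{j-1}Y&0&-w^{j(q-1)}&0&0\\
Y&0&-w^{q-1}&w^{q-1}&-w^{q-1}
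\end{array}
\]

In each table, $\theta$ vanishes on the first two orbits, and the remaining sums vanish on $E$. Hence $\theta f=0$ in $S_P$ for all $f\in E$.

Suppose that $h_*f_*+\sum_{f\in E}h_ff=0$ in $S_P$, with $h_*\in S^P$ and $h_f\in\FF_q[D_{2,1}]$. Applying $\sigma_\alpha$ gives $h_*(w_1,w_2)=0$, so $h_*=0$. On $\OO_1$ and $\OO_{01}$, the product \eqref{Dickson-expansion} becomes $(z^q-w^{q-1}z)^q$, so $D_{2,1}$ takes the value $-w^{q(q-1)}$. The exponents $j(q-1)$ for $j\in\{0,2,\ldots,q-1\}$ are distinct modulo $q(q-1)$. So applying $\sigma_1$ or $\sigma_{01}$ shows that every $h_f$ is zero.

Thus $f_*$ and $E$ generate a submodule with the stated structure. With $\tau=t^{q-1}$, the part generated by $E$ has Hilbert series $\frac1{1-\tau}-\frac\tau{1-\tau^q}$. Adding the free part gives, for $G$ and $B$ respectively,
\begin{align*}
\frac1{1-\tau}-\frac\tau{1-\tau^q}+\frac{\tau^{q+1}}{(1-\tau^q)(1-\tau^{q+1})}
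&=1+\frac{\tau^2}{1-\tau}+\frac{\tau^{2q+2}}{(1-\tau^q)(1-\tau^{q+1})},\\
\frac1{1-\tau}-\frac\tau{1-\tau^q}+\frac{\tau}{(1-\tau)(1-\tau^q)}
&=1+\frac{\tau+\tau^2}{1-\tau}+\frac{\tau^{q+2}}{(1-\tau)(1-\tau^q)}.
\end{align*}
These are the series \eqref{main-cofixed}, so the submodule is all of $S_P$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Dickson}
L.E. Dickson, A fundamental system of invariants of the general modular linear group with a solution of the form problem. {\it Trans. Amer. Math. Soc.} {\bf 12} (1911), 75--98.

\bibitem{DrescherShepler}
C. Drescher and A.V. Shepler, Invariants of polynomials mod Frobenius powers, {\tt arXiv:1908.05259}.

\bibitem{Goyal}
P. Goyal, Invariant theory of finite general linear groups modulo Frobenius powers, {\tt arXiv:1701.06329}.

\bibitem{HHN1}
L.M. Ha, N.D.H. Hai and N.V. Nghia, A proof of the Lewis-Reiner-Stanton conjecture for the Borel subgroup, {\tt arXiv:2407.14339}.

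\bibitem{HHN2}
L.M. Ha, N.D.H. Hai and N.V. Nghia, On modular invariants of the truncated polynomial rings in low ranks, {\tt arXiv:2408.16250}.

\bibitem{Hewett}
T.J. Hewett, Modular invariant theory of parabolic subgroups of $GL_n(\FF_q)$ and the associated Steenrod modules. {\it Duke Math. J.} {\bf 82} (1996), 91--102; correction, {\bf 97} (1999), 217.

\bibitem{Hoang}
L.X. Hoang, On modular invariants of truncated polynomial rings, {\tt arXiv:2605.30397}.

\bibitem{Kuhn}
N.J. Kuhn, The Morava K-theories of some classifying spaces. {\it Trans. Amer. Math. Soc.} {\bf 304} (1987), 193--205.

\bibitem{KuhnMitchell}
N. Kuhn and S. Mitchell, The multiplicity of the Steinberg representation of $GL_n\FF_q$ in the symmetric algebra. {\it Proc. Amer. Math. Soc.} {\bf 96} (1986), 1--6.

\bibitem{LRS}
J. Lewis, V. Reiner and D. Stanton, Invariants of $GL_n(\FF_q)$ in polynomials mod Frobenius powers, {\tt arXiv:1403.6521}.

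\bibitem{Mui}
H. Mui, Modular invariant theory and cohomology algebras of symmetric groups. {\it J. Fac. Sci. Univ. Tokyo Sect. IA Math.} {\bf 22} (1975), 319--369.

\bibitem{Phuc}
D.V. Phuc, On modular invariants of the truncated polynomial ring in rank four, {\tt arXiv:2510.11464}.

\bibitem{ReinerStanton}
V. Reiner and D. Stanton, $(q,t)$-analogues and $GL_n(\FF_q)$. {\it J. Algebraic Combin.} {\bf 31} (2010), 411--454.

\bibitem{ShankWehlau}
R.J. Shank and D.L. Wehlau, The transfer in modular invariant theory. {\it J. Pure Appl. Algebra} {\bf 142} (1999), 63--77.

\bibitem{Strickland}
N.P. Strickland, Finite subgroups of formal groups. {\it J. Pure Appl. Algebra} {\bf 121} (1997), 161--208.

\end{thebibliography}
\end{document}
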